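# Two coins suffice: a short proof of the Peres–Solomyak dimension spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the formula for the Hausdorff dimension of the set of binary sequences in which the pattern 11 occurs at positions $(k,2k)$ with a given frequency. The optimal measure is obtained by interleaving two independent sequences of coin tosses. Counting the tosses used from each sequence gives both dimension bounds, including the endpoint cases. The only probabilistic input is Borel's strong law for a biased coin.

## 1. The theorem and what is new

Give $\Sigma=\{0,1\}^{\mathbb N}$ the metric $\varrho(x,y)=2^{-\min\{k:\,x_k\ne y_k\}}$. Logarithms are to base 2. For $\theta\in[0,1]$ let

$$A_\theta=\Big\{x\in\Sigma:\ \lim_{n\to\infty}\frac1n\sum_{k=1}^n x_kx_{2k}=\theta\Big\}.$$

**Theorem** (Peres–Solomyak [10]). *For each $\theta\in(0,1)$ there is a unique pair $(p,q)\in(0,1)^2$ with*

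$$p^2q=(1-p)^3,\qquad \theta=\frac{2p(1-q)}{1+p+q},\tag{1}$$

*and*

$$\dim_H A_\theta=f(\theta):=-\log(1-p)-\frac\theta2\log\frac{(1-p)(1-q)}{pq}.$$

*Moreover, if $p_0\in(0,1)$ is the root of $p_0^2=(1-p_0)^3$, then*

$$\dim_H A_0=\lim_{\theta\to0}f(\theta)=-\log(1-p_0),\qquad \dim_H A_1=\lim_{\theta\to1}f(\theta)=0.$$

### Earlier proofs

The problem was posed by Fan, Liao and Ma [4]. Kenyon, Peres and Solomyak [7, 8] found the dimension of the subset $\{x:\ x_kx_{2k}=0\text{ for all }k\}$ of $A_0$. They used products of Markov measures along the progressions $i,2i,4i,\dots$ with $i$ odd.

Building on this, Peres and Solomyak [10] proved the theorem above. Independently, Fan, Schmeling and Wu [5, 6] proved a more general result. Their proof uses a nonlinear transfer operator, its pressure function, and a law of large numbers for such product measures. Liao and Rams [9] adapted the argument of [10] to unequal contraction ratios. The simplest earlier proof that I know is the one in [10].

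### What is new

The contribution is the proof, which rests on two changes.

1. **The digits are read from two fixed i.i.d. sequences.** The sum $\sum_{k\le n}x_kx_{2k}$ then becomes exactly a partial sum of one of them. No limit theorem for dependent variables is needed, and no decomposition into progressions or dyadic blocks.
2. **One observation finishes both bounds:** the digit averages at times $n$ and at times $2n$ have the same limit points.

The effect on the proof in [10] is as follows (lemma numbers refer to the arXiv version).

| Ingredient in [10] | Here |
|---|---|
| Densities in dyadic blocks, convergence along each sequence $2^kn$, an interpolation lemma, and passage to pair frequencies (Lemmas 5, 6, 3(i)) | Borel's law and the inequality $L\le L/2$ |
| Frequencies of all four patterns and an entropy formula (Lemma 3(ii)) | Not needed |
| Identification of that entropy with $f(\theta)$, and its optional maximization (Lemma 3(iii)) | Not needed |
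| Averaging over dyadic scales (Lemma 4) | The observation above |
| The theorems of Kenyon–Peres–Solomyak at $\theta=0$ and Besicovitch–Eggleston at $\theta=1$ | Not needed |

Several ingredients are borrowed. The measure and the identity (5) below are those of [10], where the identity serves only for the upper bound. A digit-by-digit description of the measure appears in [9]. Working directly with a Gibbs-type measure for both bounds is standard in multifractal analysis, and is the approach of [6]. Drawing transitions from i.i.d. lists prepared in advance is a classical device for ordinary Markov chains [2].

## 2. Proof of the theorem

Write $[x]_m$ for the set of sequences that agree with $x$ in the first $m$ places. For a Borel probability measure $\mu$ on $\Sigma$, put

$$d_\mu(x)=\liminf_{m\to\infty}\frac{-\log\mu[x]_m}{m}.$$

The numerator is nondecreasing in $m$, so the lower limit may be taken along even $m$. We use the following textbook fact [3], whose proof is included in the appendix.

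**Billingsley's lemma.** *Let $E\subset\Sigma$ be a Borel set.*

*(a) If $d_\mu\le\delta$ everywhere on $E$, then $\dim_H E\le\delta$.*

*(b) If $\mu(E)=1$ and $d_\mu\ge\delta$ $\mu$-almost everywhere, then $\dim_H E\ge\delta$.*

For $x\in\Sigma$ let

$$S_n=\sum_{k\le n}x_k,\qquad T_n=\sum_{k\le n}x_kx_{2k},\qquad s_n=\frac{S_n}{n}\in[0,1].$$

Since $|s_{n+1}-s_n|\le 1/n$,

$$\text{the sequences }(s_n)\text{ and }(s_{2n})\text{ have the same limit points.}\tag{2}$$

### Step 0. The parameters

The function $q=(1-p)^3/p^2$ is strictly decreasing on $(0,1]$. It equals $1$ at $p_0$ and $0$ at $1$. Hence

$$\theta=\frac{2(1-q)}{1+(1+q)/p}$$

increases continuously and strictly from $0$ to $1$ as $p$ runs over $[p_0,1]$. This gives existence and uniqueness in (1).

Fix $p\in(p_0,1)$, let $q$ and $\theta$ be given by (1), and put

$$r=\frac p{1-p},\qquad w=\frac{(1-p)(1-q)}{pq}.$$

The first equation in (1) says that $q/(1-p)=r^{-2}$.

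### Step 1. Two coins

Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be independent random bits with $\mathbb P(a_i=1)=p$ and $\mathbb P(b_i=1)=1-q$. Define $x_1,x_2,\dots$ in order by this rule:

> If $m=2k$ and $x_k=1$, let $x_m$ be the first unused $b_i$. Otherwise let $x_m$ be the first unused $a_i$.

Let $\mu$ be the law of $x$. Exactly $S_n$ of the first $2n$ digits come from the list $b$, and $T_n$ of those are ones. The remaining digits come from the list $a$. Thus

$$b_1+\dots+b_{S_n}=T_n,\qquad a_1+\dots+a_{2n-S_n}=S_{2n}-T_n.\tag{3}$$

Prescribing $x_1,\dots,x_{2n}$ amounts to prescribing the bits that appear in (3). So for every $x\in\Sigma$,

$$\begin{aligned}\mu[x]_{2n}&=(1-q)^{T_n}\,q^{S_n-T_n}\;p^{S_{2n}-T_n}\,(1-p)^{2n-S_n-S_{2n}+T_n}\\&=(1-p)^{2n}\,w^{T_n}\,r^{S_{2n}-2S_n},\end{aligned}\tag{4}$$

where we used $q/(1-p)=r^{-2}$. Taking logarithms,

$$\frac{-\log\mu[x]_{2n}}{2n}=-\log(1-p)-\frac{T_n}{2n}\log w+(s_n-s_{2n})\log r.\tag{5}$$

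### Step 2. Upper bound

For every $x$, the last term of (5) has lower limit at most

$$\limsup_n\,(s_n\log r)-\limsup_n\,(s_{2n}\log r),$$

which is $0$ by (2). Part (a) of the lemma therefore gives

$$\dim_H A_\alpha\le-\log(1-p)-\frac\alpha2\log w\qquad\text{for every }\alpha\in[0,1].\tag{6}$$

In particular, $\dim_H A_\theta\le f(\theta)$.

### Step 3. Lower bound

By Borel's strong law, almost surely $a_1+\dots+a_j=pj+o(j)$ and $b_1+\dots+b_j=(1-q)j+o(j)$. Fix such an outcome. The errors are then $o(n)$ uniformly in $0\le j\le 2n$, so (3) becomes

$$T_n=(1-q)S_n+o(n),\qquad S_{2n}-T_n=p(2n-S_n)+o(n).\tag{7}$$

Add these equations and divide by $2n$:

$$s_{2n}=p+\kappa s_n+o(1),\qquad\text{where }\kappa=\frac{1-p-q}{2},\quad |\kappa|\le\frac12 .$$

Put $\xi=p/(1-\kappa)=2p/(1+p+q)$, so that $s_{2n}-\xi=\kappa(s_n-\xi)+o(1)$. By (2), the finite number $L=\limsup|s_n-\xi|$ satisfies $L\le L/2$. Hence $s_n\to\xi$.

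Now (7) gives $T_n/n\to(1-q)\xi=\theta$, and the last term of (5) tends to $0$. Thus $\mu$-almost every $x$ lies in $A_\theta$ and has $d_\mu(x)=f(\theta)$. Part (b) of the lemma gives $\dim_H A_\theta\ge f(\theta)$.

This proves the theorem for $0<\theta<1$.

### Step 4. The endpoints

Put $v=p(1-q)$. By (1) we have $w=v/(1-p)^2$, so

$$f(\theta)=-(1-\theta)\log(1-p)-\frac\theta2\log v.\tag{8}$$

*The endpoint $1$.* Let $p\uparrow1$, so that $v\to1$. By (6), $\dim_H A_1\le-\frac12\log v\to0$. Also $0\le1-\theta\le1-p+3q=O(1-p)$, so (8) gives $f(\theta)\to0$.

*The endpoint $0$.* Let $p\downarrow p_0$. By (6), $\dim_H A_0\le-\log(1-p_0)$. Also $0\le\theta\le2v\to0$, so (8) gives $f(\theta)\to-\log(1-p_0)$.

For the matching lower bound, run Steps 1 and 3 with $p=p_0$ and $q=1$. Almost surely every $b_i$ is $0$, so $T_n=0$ for all $n$. For such $x$, formulas (4) and (5) hold with the terms containing $w$ omitted. Step 3 is unchanged and gives $\dim_H A_0\ge-\log(1-p_0)$. ∎

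## 3. A by-product

The proof makes no use of the multiplicative structure of the integers, so it applies to other pairs of positions.

**Proposition.** *Let $\sigma:\mathbb N\to\mathbb N$ be strictly increasing, with $\sigma(k)>k$ and $\sigma(k)/k\to\lambda\in[1,\infty)$. For $0<\theta<1$,*

$$\dim_H\Big\{x:\ \frac1n\sum_{k\le n}x_kx_{\sigma(k)}\to\theta\Big\}=-\log(1-p)-\frac\theta\lambda\log\frac{(1-p)(1-q)}{pq},$$

*where $(p,q)\in(0,1)^2$ is the unique solution of*

$$p^\lambda q=(1-p)^{\lambda+1},\qquad\theta=\frac{\lambda p(1-q)}{\lambda-1+p+q}.$$

The case $\sigma(k)=\lambda k$ with an integer $\lambda\ge2$ is contained in [6]. Sets defined by forbidden patterns along Beatty sequences are treated in [1].

*Proof.* Step 0 applies to $q=(1-p)^{\lambda+1}/p^\lambda$ and $\theta=\lambda(1-q)\big/\big(1+(\lambda-1+q)/p\big)$.

In Steps 1–3, replace the positions $2k$ and $2n$ by $\sigma(k)$ and $\sigma(n)$. Since $\sigma(n+1)/\sigma(n)\to1$, we may compute $d_\mu$ along $\sigma(n)$, and $(s_{\sigma(n)})$ has the same limit points as $(s_n)$. Now $q/(1-p)=r^{-\lambda}$, so (5) becomes

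$$\frac{-\log\mu[x]_{\sigma(n)}}{\sigma(n)}=-\log(1-p)-\frac{T_n}{\lambda n}\log w+(s_n-s_{\sigma(n)})\log r+o(1).$$

The upper bound follows as in Step 2. In Step 3 we get $\kappa=(1-p-q)/\lambda$ and $L\le|\kappa|L$, with $|\kappa|<1$. Hence almost surely $s_n\to p/(1-\kappa)$ and $T_n/n\to(1-q)p/(1-\kappa)=\theta$, which gives the lower bound. ∎

## Appendix. Proof of Billingsley's lemma

Double the metric, which does not affect dimension. Then $[x]_m$ has diameter $2^{-m}$. Write $|U|$ for the diameter of $U$.

(a) Let $\gamma>\delta$ and $N\in\mathbb N$. Every point of $E$ lies in a cylinder $C$ with $|C|\le2^{-N}$ and $|C|^\gamma\le\mu(C)$. The maximal such cylinders are disjoint and cover $E$, so they satisfy $\sum|C|^\gamma\le1$. Since $N$ is arbitrary, $\dim_H E\le\gamma$.

(b) Let $0<\gamma<\delta$. For some $N$, the set

$$G=\{x\in E:\ \mu[x]_m\le2^{-m\gamma}\text{ for all }m\ge N\}$$

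has positive measure. Suppose that $U$ contains a point $x\in G$ and $|U|\le2^{-N}$. Either $U=\{x\}$, or $|U|=2^{-m}$ and $U\subset[x]_m$ for some $m\ge N$. In both cases $U$ has outer measure at most $|U|^\gamma$. So every countable cover of $E$ by sets of diameter at most $2^{-N}$ has $\sum|U|^\gamma\ge\mu(G)>0$. Hence $\dim_H E\ge\gamma$. ∎
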